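\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Remark{\vspace*{0.05in}\noindent{\textbf{Remark:} }}
\newcommand\etal{~\emph{et~al}.~}
\newcommand\ceil[1]{\lceil{#1}\rceil}
\newcommand\floor[1]{\lfloor{#1}\rfloor}
\newcommand\ip[1]{\langle{#1}\rangle}
\newcommand\zz{\mathbb{Z}}
\newcommand\ff{\mathbb{F}}
\newcommand\Ex{\mathbb{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\bfa{{\boldsymbol a}}
\newcommand\bfb{{\boldsymbol b}}
\newcommand\bfc{{\boldsymbol c}}
\newcommand\bfw{{\boldsymbol w}}
\newcommand\GV{\mathrm{GV}}
\newcommand\df{\operatorname{def}}

\begin{document}
\title{Exponential Improvement of the Gilbert--Varshamov Bound for
Permutation Codes and Symbol Weight Codes}
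\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permutation codes, frequency permutation arrays and symbol weight codes
protect powerline communications against narrowband noise. For permutation
codes with distance proportional to the length, the known lower bounds
exceed the Gilbert--Varshamov bound by at most a polynomial factor. We
improve this bound by an exponential factor at every relative distance
$0<\delta<1$. We do the same for bounded symbol weight codes over large
alphabets, for every symbol weight. We also show that the largest
permutation code of length $n$ and distance $n-k+1$ has between
$((1/4-o(1))n)^k$ and $n^k$ codewords when $k$ grows faster than
$\sqrt n\ln n$; the Gilbert--Varshamov bound gives about $k!$. For
$\delta>1-e/4$ we construct permutation codes that are exponentially larger
than the Gilbert--Varshamov bound, can be encoded in expected polynomial
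time, and can be decoded in polynomial time.
\end{abstract}

\section{Introduction}
A powerline channel may be disturbed at a single frequency for the whole
duration of a transmission. When symbols are sent as frequencies, a
codeword should therefore not use any symbol too often. Vinck \cite{vin00}
proposed permutation codes for this purpose, and they were followed by
frequency permutation arrays (FPAs) \cite{huc06} and by the codes of
Versfeld\etal\cite{ver05}, in which the number of occurrences of each
symbol is only required to be bounded. Chee, Kiah and Purkayastha
\cite{che13} studied the asymptotic size of these symbol weight codes. They
proved lower bounds of Gilbert--Varshamov (GV) type, and showed that
bounded symbol weight codes of relative distance $\delta$ attain the rate
$1-\delta$ when the alphabet size $q$ grows as a power of the length $n$.
This determines the size of an optimal code up to a factor $q^{o(n)}$. The
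GV bound and the Singleton bound cannot be told apart at that precision,
although their ratio is exponential in $n$. It is natural to ask whether
the GV bound is tight on the exponential scale.

The question has received most attention for permutation codes. Let
$M(n,d)$ be the maximum size of a permutation code of length $n$ and
Hamming distance $d$, and let $k=n-d+1$. The GV bound has order $k!$, and
the upper bound of Frankl and Deza \cite{fra77} is $\binom nk k!$. For
fixed $d$, Gao\etal\cite{gao13} improved the GV bound by a factor of order
$\ln n$. Jin \cite{jin16} and Wang\etal\cite{wan17} proved
$M(n,d)\ge n!/p^{d-2}$ for primes $p\ge n$, which gains a factor of order
$n$ for fixed $d$, but is exponentially smaller than the GV bound when $d$
is proportional to $n$. In the latter range Tait, Vardy and Verstra\"ete
\cite{tai13} gained a factor of order $n$ for $\delta<1/2$, and Kim, Liu
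and Tran \cite{kim21} extended this to larger distances. We know of no
larger gain at a fixed relative distance.

In this work we prove that
\begin{equation}
\label{eq:intro}
M(n,d)\ge\max\left\{n!\left(\frac{2-o(1)}{n}\right)^{d},\
\left(\Big(\frac14-o(1)\Big)n\right)^{k}\right\}
\end{equation}
whenever $d$ and $k$ both grow faster than $\sqrt n\ln n$. This exceeds the
GV bound by a factor of at least $e^{0.3\min\{d,k\}}$. Thus the GV bound is
exponentially far from the truth at \emph{every} relative distance
$0<\delta<1$. The second term of \eqref{eq:intro} also determines
$M(n,d)^{1/k}$ within a factor $4+o(1)$, where the earlier bounds left a
factor of order $n/k$. We prove corresponding results for bounded symbol
weight codes.

In the Hamming space over a large alphabet, the GV bound is surpassed by
the algebraic geometry codes of Tsfasman, Vl\u{a}du\c{t} and Zink
\cite{tsf82}. Their advantage can be carried to a symbol weight space by
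averaging over cosets, as noted in \cite{che13}, if that space is dense
enough. The permutations, however, have density about $e^{-n}$, and this
loss outweighs the advantage. We transfer algebraic geometry codes in two
other ways. The first merges symbols, using an independent random partition
of the alphabet at each position. The closest earlier work is that of
Micheli and Neri \cite{mic20}, who merge symbols by the same map at all
positions and then apply a linear code. Assuming the existence of long
almost MDS codes, they obtain an exponential gain over $n!/p^{d-2}$. Our
second method starts from a code of length $4n$ over about $n/4$ symbols,
and turns each codeword into a sparse bipartite graph with an almost
perfect matching. It draws on the indicator vectors of Kautz and Singleton
\cite{kau64} and on Walkup's theorem \cite{wal80} that two random choices
at each vertex suffice for a perfect matching.

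The next section contains the notation and the facts that we need about
algebraic geometry codes. In Section~\ref{sec:lower} we use the first
method to improve the GV bound for all symbol weights. In
Section~\ref{sec:optimal} we use the second method to estimate the size of
codes with optimal symbol weight. Section~\ref{sec:perm} specializes both
methods to permutation codes and proves \eqref{eq:intro}. Finally,
Chee\etal\cite{che13} asked for families of codes with optimal symbol
weight, positive rate and positive relative distance. In
Section~\ref{sec:constructions} we give such a family with rate $1-\delta$
and with efficient encoding and decoding. It lies exponentially above the
GV bound when $\delta>1-e/4\approx0.32$.

\section{Preliminaries}
Let $\zz_q=\{0,\dots,q-1\}$. The \emph{agreement} of two words is the
number of positions in which they are equal. We write $A_q(n,d)$ for the
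maximum size of a code in $\zz_q^n$ with Hamming distance at least $d$.

We follow the notation of \cite{che13}. The \emph{symbol weight} of a word
is the largest number of times that one symbol occurs in it. The words of
$\zz_q^n$ with symbol weight at most $r$ form the space $SW(n,q,\le r)$,
and $A_q^{SW}(n,d,\le r)$ is the maximum size of a code with distance at
least $d$ in this space. The space is nonempty exactly when
$r\ge\ceil{n/q}$, and the value $r=\ceil{n/q}$ is called \emph{optimal}.
If $n=rq$, then every symbol occurs exactly $r$ times in each word, and a
code in the space is an FPA. For $q=n$ and $r=1$ the space is the set $S_n$
of permutations, so that $M(n,d)=A_n^{SW}(n,d,\le1)$.

The size of a ball in a symbol weight space depends on its center. We
compare our results with the stronger form of the GV bound, which uses the
average ball \cite{tol97}. Suppose that a nonempty set $\cT$ of words
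contains $\Pi$ ordered pairs at distance less than $d$, pairs of equal
words included. By Tur\'an's theorem, $\cT$ contains a code with distance
at least $d$ and size at least
\begin{equation}
\label{eq:turan}
|\cT|^2/\Pi .
\end{equation}
For a nonempty $\cS\subseteq\zz_q^n$, let $V_j=V_j(\cS)$ be the number of
ordered pairs of words of $\cS$ at distance exactly $j$, divided by
$|\cS|$. The GV bound for $\cS$ is
$$
\GV(\cS,d)\triangleq\frac{|\cS|}{\sum_{j<d}V_j}.
$$
For $\cS=S_n$ we have $V_j=\binom njD_j$, where the number of derangements
$D_j$ satisfies $D_j\le j!$, and $D_j\ge j!/3$ for $j\ne1$. Hence, for
$3\le d\le n$ and $k=n-d+1$,
\begin{equation}
\label{eq:gv-perm}
k!/2\le\GV(S_n,d)\le3\,k!.
\end{equation}
Distinct codewords cannot agree in all of their first $k$ positions. This
gives the Singleton and Frankl--Deza bounds
\begin{equation}
\label{eq:upper}
A_q^{SW}(n,d,\le r)\le q^k,\qquad M(n,d)\le\binom nk k!\le n^k.
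\end{equation}

We use the following standard facts \cite{sti09}. Consider a smooth,
projective, absolutely irreducible curve of genus $g$ over a finite field,
with a rational point $P_\infty$. Let $\cL(m)$ be the space of functions
with a pole of order at most $m$ at $P_\infty$ and no other pole. A nonzero
function in $\cL(m)$ has at most $m$ zeros. We have
$\dim\cL(m)\ge m+1-g$, with equality for $m\ge2g-1$. The functions in
$\cL(2g-1+t)$ take all possible values on any $t$ rational points other
than $P_\infty$. The next lemma states the bound of \cite{tsf82} in a form
that is uniform in the length and the alphabet.

\begin{lemma}
\label{lem:ag}
There is an absolute constant $C_0$ such that, if $Q$ is the square of a
prime and $1\le d\le N$, then
$$
A_Q(N,d)\ge Q^{N-d+1-g}\quad\text{for some}\quad
0\le g\le C_0\big(N/\sqrt Q+1\big).
$$
\end{lemma}
\begin{IEEEproof}
Let $Q=p^2$. For a prime $\ell\ne p$, the modular curve $X_0(\ell)$ over
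$\ff_{p^2}$ has genus $g\le(\ell+1)/12$ and at least $(p-1)(\ell+1)/12$
rational points \cite{tsf82,bak05}. By Bertrand's postulate we may choose
$\ell\ne p$ with $\ell\ge12(N+1)/(p-1)$ and $\ell=O(N/p+1)$. Take one
rational point as $P_\infty$, and evaluate $\cL(N-d)$ at $N$ others.
\end{IEEEproof}
\vspace{1mm}

By the prime number theorem, the squares of primes nearest to a number $z$,
from above and from below, are $(1+o(1))z$ as $z\to\infty$.

\section{Lower bound on symbol weight codes}
\label{sec:lower}
In this section we show that the GV bound can be improved exponentially in
every bounded symbol weight space over a large alphabet. The alphabet may
be fixed or may grow with the length.

\begin{theorem}
\label{thm:sw}
For every $0<\delta<1$ there is a constant $K$ with the following property.
If $K\le q\le e^{n/K}$, $r\ge\ceil{n/q}$ and $d=\ceil{\delta n}$, then
$$
A_q^{SW}(n,d,\le r)\ge e^{\delta(1-\delta)n/8}\;
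\GV\big(SW(n,q,\le r),d\big).
$$
\end{theorem}

The idea of the proof is as follows. At each position we split the alphabet
at random into about $q/\lambda$ classes of size $\lambda$. We keep the
words whose sequence of classes lies in an algebraic geometry code of
distance $d$, which costs a factor of about $(q/\lambda)^d$. Two nearby
words can both be kept only if their classes coincide at all positions. Two
different symbols share a class with probability $(\lambda-1)/(q-1)$, so
the number of neighbors at distance close to $d$ drops by a factor of about
$(q/(\lambda-1))^d$. The net gain is $(\lambda/(\lambda-1))^d$.
Lemma~\ref{lem:merge} makes this precise, and Lemma~\ref{lem:switch} shows
that the neighbors at smaller distances can be ignored if $\lambda$ is
large enough.

\begin{lemma}
\label{lem:merge}
Let $q\ge2$, $1\le d\le n$, and let $\cS\subseteq\zz_q^n$ be nonempty. Let
$\lambda,Q\ge2$ be integers with $\lambda Q\ge q$, and put
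$\beta=(\lambda-1)/(q-1)$. Then $\cS$ contains a code with distance at
least $d$ and size at least
$$
\frac{A_Q(n,d)}{Q^n}\cdot\frac{|\cS|}{W},\qquad\text{where}\quad
W=\sum_{j<d}V_j\beta^j.
$$
\end{lemma}
\begin{IEEEproof}
Let $\cC\subseteq\zz_Q^n$ be a code with distance at least $d$ and size
$A_Q(n,d)$, and put $\rho=|\cC|/Q^n$. Fix a map $\varphi:\zz_q\to\zz_Q$
that takes each value at most $\lambda$ times. For every position $x$
choose a permutation $\tau_x$ of $\zz_q$ and a shift $s_x\in\zz_Q$, all
uniformly and independently. Define
$$
h(\bfw)=\big(\varphi(\tau_x(w_x))+s_x \bmod Q\big)_{x=1}^n,\qquad
\cT=\{\bfw\in\cS:h(\bfw)\in\cC\}.
$$
Given the permutations $\tau_x$, the word $h(\bfw)$ is uniform in
$\zz_Q^n$. Thus $\Ex|\cT|=\rho|\cS|$.

Let $\bfw,\bfw'\in\cS$ be at distance $j<d$. Their images are at distance
less than $d$, so both words lie in $\cT$ exactly when
$h(\bfw)=h(\bfw')\in\cC$. The event $h(\bfw)=h(\bfw')$ depends only on the
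$\tau_x$, and has probability at most $\beta^j$. Hence both words lie in
$\cT$ with probability at most $\rho\beta^j$. The number $\Pi$ of ordered
pairs in $\cT$ at distance less than $d$ therefore satisfies
$\Ex\Pi\le\rho|\cS|W$.

By \eqref{eq:turan} and the inequality $(|\cT|-\Pi/W)^2\ge0$, the set $\cT$
contains a code of size at least $2|\cT|/W-\Pi/W^2$. This holds trivially
if $\cT$ is empty. The expectation of this quantity is at least
$\rho|\cS|/W$.
\end{IEEEproof}
\vspace{1mm}

\begin{lemma}
\label{lem:switch}
Let $0<\kappa<1$, $q\ge4/\kappa$, $n\ge2$ and $r\ge\ceil{n/q}$. In the
space $SW(n,q,\le r)$ we have $V_2\ge1$, and
$$
V_{j+1}\ge\Big(\frac{\kappa q}{4}-1\Big)V_j
\qquad\text{for }1\le j\le(1-\kappa)n.
$$
\end{lemma}
\begin{IEEEproof}
Exchanging two unequal entries of a nonconstant word gives a word of the
space at distance $2$. If the space contains a constant word, then it is
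all of $\zz_q^n$. Hence $V_2\ge1$.

Now take an ordered pair $(\bfa,\bfb)$ at distance $j$. Its agreement is at
least $\kappa n$. We modify $\bfb$ to get a pair $(\bfa,\bfb')$ at distance
$j+1$, and count the modifications in two ways.

Suppose first that $r\ge2n/q$. At most $q/2$ symbols occur $r$ times in
$\bfb$. Choose a position $x$ with $a_x=b_x$, and replace $b_x$ by a
different symbol that occurs fewer than $r$ times in $\bfb$. There are at
least $\kappa n(q/2-1)$ choices. Each pair $(\bfa,\bfb')$ arises at most
$n$ times, since together with $x$ it determines $\bfb$. Thus
$V_{j+1}\ge\kappa(q/2-1)V_j$, which suffices.

Suppose next that $r<2n/q$. Choose a position $x'$ with
$a_{x'}\ne b_{x'}$, and a position $x$ with
$a_x=b_x\notin\{a_{x'},b_{x'}\}$. There are at least $j(\kappa n-2r)$
choices. Exchange the entries of $\bfb$ at $x$ and $x'$. The resulting word
$\bfb'$ differs from $\bfa$ at both positions, and $b'_{x'}=a_x$. Given
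$(\bfa,\bfb')$, there are at most $j+1$ possibilities for $x'$, and then at
most $r$ for $x$. Therefore
$$
V_{j+1}\ge\frac{j}{j+1}\Big(\frac{\kappa n}{r}-2\Big)V_j
\ge\Big(\frac{\kappa q}{4}-1\Big)V_j .
$$
\end{IEEEproof}
\vspace{1mm}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sw}]
Put $\cS=SW(n,q,\le r)$, $\kappa=1-\delta$ and
$\lambda=\ceil{5/\kappa}+1\le7/\kappa$. Let $Q$ be the least square of a
prime with $Q\ge q/\lambda$, and let $\beta$ and $W$ be as in
Lemma~\ref{lem:merge}. The hypothesis gives $n\ge K\ln K$, so both $n$ and
$q$ are large when $K$ is large. As $q\to\infty$ we have
$Q\beta\to1-1/\lambda<e^{-\kappa/7}$. We may thus assume that $d\ge3$,
$Q\le q$, $q\ge20/\kappa$ and $Q\beta\le e^{-\kappa/7}$.

Since $\beta\ge5/(\kappa q)$, we have $\beta(\kappa q/4-1)\ge1$. By
Lemma~\ref{lem:switch}, the terms $V_j\beta^j$ are nondecreasing for
$1\le j\le d-1$. Also, $V_0=1\le V_2\le q^2V_2\beta^2$. It follows that
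$$
W\le(n+q^2)V_{d-1}\beta^{d-1}.
$$
We combine Lemmas \ref{lem:ag} and \ref{lem:merge} with
$\GV(\cS,d)\le|\cS|/V_{d-1}$ to get
$$
\frac{A_q^{SW}(n,d,\le r)}{\GV(\cS,d)}
\ge\frac{(Q\beta)^{-(d-1)}}{Q^{g}(n+q^2)} .
$$
The logarithm of the right side is at least
$$
\frac{\kappa(d-1)}{7}-C_0\Big(\frac n{\sqrt Q}+1\Big)\ln Q-\ln(n+q^2).
$$
After division by $n$, the two subtracted terms tend to zero as
$K\to\infty$, uniformly for $K\le q\le e^{n/K}$. The expression is
therefore at least $\delta\kappa n/8$ when $K$ is large enough.
\end{IEEEproof}

\Remark
It matters that the partitions at different positions are independent. If
the same partition were used everywhere, as in \cite{mic20}, then two words
differing by a transposition would have the same image with probability
about $\beta$ instead of $\beta^2$.

\section{Asymptotic size of codes with optimal symbol weight}
\label{sec:optimal}
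We now show that even the optimal symbol weight costs at most a constant
factor for each of the $k=n-d+1$ symbols allowed by the Singleton bound.

\begin{theorem}
\label{thm:optimal}
There is an absolute constant $C_1$ with the following property. Let
$16\le q\le n$, $r\ge\ceil{n/q}$, $1\le d\le n$ and $k=n-d+1$. Let $Q'$ be
the largest square of a prime with $Q'\le q/4$. Then
$$
A_q^{SW}(n,d,\le r)\ge (Q')^{\,k-C_1n/\sqrt q}.
$$
In particular, if $q\to\infty$ and $k\sqrt q/(n\ln q)\to\infty$, then
$$
\Big(\frac14-o(1)\Big)q\le A_q^{SW}(n,d,\le r)^{1/k}\le q.
$$
\end{theorem}

We outline the proof for permutations. We distribute the $n^2$ cells of a
permutation matrix among $4n$ \emph{slots} of about $n/4$ cells each. Each
row contains two slots, and so does each column. A word of length $4n$ over
$n/4$ symbols then selects one cell from each slot. Every row and every
column makes two selections, so the selected cells usually contain almost a
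whole permutation. If two words select the same cell, then they agree in
the coordinate of its slot. Hence words with small agreement give
permutations with small agreement.

We begin with a first moment estimate for matchings. It is an approximate
version of Walkup's theorem \cite{wal80}, stated so that the selections
need not be independent or uniform. For a bipartite graph $G$ with $n$
vertices on each side, the \emph{deficiency} $\df(G)$ is $n$ minus the size
of a maximum matching.

\begin{lemma}
\label{lem:matching}
Let $G$ be a random bipartite graph with $n$ vertices on each side, let $Z$
be a random set of its vertices, and let $t\ge1$ be an integer. Suppose
that for all sets $S$ of $s$ left vertices and $T$ of $u$ right vertices
with $s+u=n+t$,
\begin{equation}
\label{eq:hyp}
\Pr\big[S\cup T\text{ contains no edge and is disjoint from }Z\big]
\le e^{-3t}\Big(\frac sn\Big)^{2s}\Big(\frac un\Big)^{2u}.
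\end{equation}
Then $\Ex\df(G)\le\Ex|Z|+t+n^2e^{-t}$.
\end{lemma}
\begin{IEEEproof}
By K\"onig's theorem, $G$ has an independent set of size $n+\df(G)$. If
$\df(G)\ge|Z|+t$, then it has one of size $n+t$ that is disjoint from $Z$.
Fix $s,u\le n$ with $s+u=n+t$, so that $n-s=u-t$ and $n-u=s-t$. With the
convention $0^0=1$,
$$
\binom ns\binom nu\le\frac{n^{2n}}{s^s(u-t)^{u-t}\,u^u(s-t)^{s-t}} .
$$
Moreover $s^s/(s-t)^{s-t}\le(es)^t$, and likewise for $u$. The sum of the
right side of \eqref{eq:hyp} over all $S,T$ of these sizes is thus at most
$$
e^{-3t}n^{-2t}(es)^t(eu)^t\le e^{-t}.
$$
There are at most $n$ values of $s$, so
$\Pr[\df(G)\ge|Z|+t]\le ne^{-t}$. The lemma follows because $\df(G)\le n$.
\end{IEEEproof}
\vspace{1mm}

The next lemma converts an arbitrary code into an FPA.

\begin{lemma}
\label{lem:embed}
Let $n=rq$ and $Q=\ceil{q/4}$. Let $\cC\subseteq\zz_Q^{4n}$ be a nonempty
code in which distinct words have agreement at most $a$, where $a\ge0$ and
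$a+112n/\sqrt q<n$. Then $SW(n,q,\le r)$ contains at least $|\cC|/2$ words
whose pairwise agreements are at most $a+112n/\sqrt q$.
\end{lemma}
\begin{IEEEproof}
Take the $n$ positions as left vertices, and $r$ copies of each of the $q$
symbols as right vertices. Give every vertex two slots, and index the
coordinates of $\cC$ by these $4n$ slots. A \emph{cell} is a pair $(x,y)$
of a position and a symbol. We choose a random \emph{layout} in two steps.
\begin{enumerate}
\item Independently for each cell $(x,y)$, choose a copy $z$ of $y$
uniformly, and then one of the four slots of $x$ and $z$ uniformly. The
cell is placed in this slot, and it represents the edge $xz$.
\item Independently for each slot, containing $L$ cells say, choose
uniformly a matching of size $\min\{L,Q\}$ between its cells and $\zz_Q$.
The element matched to a cell is its \emph{label}.
\end{enumerate}
Given $\bfc\in\cC$, the slot $i$ \emph{selects} its cell with label $c_i$.
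It is \emph{blank} if there is no such cell. Let $G(\bfc)$ be the graph
formed by the edges of the selected cells.

Fix $\bfc$, and let $Z$ be the set of vertices with a blank slot. The
number $L$ of cells in a slot is binomial, with parameters $(q,1/4)$ on the
left and $(n,1/(4r))$ on the right. In both cases it has mean $q/4$ and
variance at most $q/4$. A slot is therefore blank with probability
$$
\frac{\Ex\max\{Q-L,0\}}{Q}\le\frac{1+\sqrt q/2}{q/4}\le\frac6{\sqrt q},
$$
and so $\Ex|Z|\le24n/\sqrt q$.

We verify \eqref{eq:hyp}. If the event there occurs, then each of the $2s$
slots of $S$ selects an edge with its right end outside $T$, and each of
the $2u$ slots of $T$ selects an edge with its left end outside $S$. There
are $(n-u)^{2s}(n-s)^{2u}$ ways to prescribe these edges. A prescription
that uses a cell twice has probability zero, since a cell lies in only one
slot. For any other prescription, each of its cells receives the required
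copy and slot in Step~1 with probability $1/(4r)$, independently. Given
Step~1, each receives the required label with probability
$1/\max\{L,Q\}\le1/Q$, again independently. As $4rQ\ge n$, the probability
in \eqref{eq:hyp} is at most
$$
\Big(\frac{s-t}n\Big)^{2s}\Big(\frac{u-t}n\Big)^{2u}
\le e^{-4t}\Big(\frac sn\Big)^{2s}\Big(\frac un\Big)^{2u}.
$$
We apply Lemma~\ref{lem:matching} with $t=\ceil{2\ln n}$. Since
$n/\sqrt q\ge\sqrt n$, it gives
$$
\Ex\df(G(\bfc))\le24n/\sqrt q+2\ln n+2\le28n/\sqrt q .
$$

Fix a layout for which the average of $\df(G(\bfc))$ over $\bfc\in\cC$ is
at most $28n/\sqrt q$. At least half of the codewords then have deficiency
at most $56n/\sqrt q$. For each of these, choose a maximum matching of
$G(\bfc)$, and extend it arbitrarily to a bijection from the left vertices
to the right vertices. Call a position \emph{exceptional} for $\bfc$ if the
maximum matching does not cover it. Replacing each copy by its symbol turns
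the bijection into a word $\bfw(\bfc)$ in which every symbol occurs $r$
times.

Let $\bfc\ne\bfc'$ be two of these codewords. Suppose that $\bfw(\bfc)$ and
$\bfw(\bfc')$ have the same symbol $y$ at a position $x$ that is
exceptional for neither. Then both codewords select the cell $(x,y)$, and
hence they agree in the coordinate of its slot. Different positions give
different slots, because $\bfc$ selects at most one cell in each slot.
There are thus at most $a$ such positions. The agreement of $\bfw(\bfc)$
and $\bfw(\bfc')$ is at most $a+112n/\sqrt q<n$, and in particular the two
words are distinct.
\end{IEEEproof}
\vspace{1mm}

\begin{IEEEproof}[Proof of Theorem \ref{thm:optimal}]
We may assume that $r=\ceil{n/q}$. Put $n'=rq$, so that $n\le n'<2n$, and
put $a=n-d-\ceil{224n/\sqrt q}$. If $a<0$, the claimed bound is at most $1$
for $C_1\ge225$. Otherwise, Lemma~\ref{lem:ag} gives a code of length $4n'$
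over $Q'$ symbols with pairwise agreements at most $a$ and size at least
$(Q')^{a+1-g}$. Here $g=O(n/\sqrt q)$, since $Q'\ge q/16$ by Bertrand's
postulate. We regard it as a code over $\ceil{q/4}$ symbols and apply
Lemma~\ref{lem:embed}. This yields at least $(Q')^{a-g}$ words of length
$n'$ and symbol weight $r$ with pairwise agreements at most $n-d$. After we
delete the last $n'-n$ positions, their pairwise distances are at least
$d$. This proves the first assertion. The second follows from
$Q'=(1/4-o(1))q$ and \eqref{eq:upper}.
\end{IEEEproof}

\section{Asymptotic size of permutation codes}
\label{sec:perm}
For permutation codes the two methods give explicit exponents, and they
also apply when $d$ or $n-d$ is sublinear.

\begin{theorem}
\label{thm:perm}
Let $n\to\infty$, let $k=n-d+1$, and suppose that
$\min\{d,k\}/(\sqrt n\ln n)\to\infty$. Then
\begin{align}
M(n,d)&\ge n!\left(\frac{2-o(1)}{n}\right)^{d},\label{eq:first}\\
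M(n,d)&\ge\left(\Big(\frac14-o(1)\Big)n\right)^{k}.\label{eq:second}
\end{align}
Consequently, for all sufficiently large $n$,
\begin{equation}
\label{eq:gain}
M(n,d)\ge e^{0.3\min\{d,k\}}\;\GV(S_n,d).
\end{equation}
If in addition $k=o(n)$, then
\begin{equation}
\label{eq:sharp}
\ln\frac{M(n,d)}{\GV(S_n,d)}=(1+o(1))\ln\binom nk .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Apply Lemma~\ref{lem:merge} to $S_n$ with $\lambda=2$, and with $Q$ the
least square of a prime that is at least $n/2$. Then $\beta=1/(n-1)$. Since
$V_j\le n(n-1)^{j-1}$ for $j\ge1$, we have $W\le2n$. By
Lemma~\ref{lem:ag},
$$
M(n,d)\ge\frac{n!}{2n\,Q^{d-1+g}},\qquad g=O(\sqrt n).
$$
As $Q=(1/2+o(1))n$ and $\sqrt n\ln n=o(d)$, this gives \eqref{eq:first}.
The bound \eqref{eq:second} is Theorem~\ref{thm:optimal} with $q=n$ and
$r=1$.

Suppose that $d\le k$, so that $d-1\le n/2$. The function $\ln(1-z)$ is
decreasing, and its mean on $[0,1/2]$ is $\ln(2/e)$. Hence
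$$
\frac{n!}{k!}=n^{d-1}\prod_{i=0}^{d-2}\Big(1-\frac in\Big)
\ge\Big(\frac{2n}{e}\Big)^{d-1}.
$$
By \eqref{eq:gv-perm} and \eqref{eq:first}, the ratio $M(n,d)/\GV(S_n,d)$
is at least $(4/e-o(1))^d$. If instead $k\le d$, then $k\le(n+1)/2$. By
\eqref{eq:gv-perm}, \eqref{eq:second} and Stirling's formula, the ratio is
at least
\begin{equation}
\label{eq:ratio}
\Big((1-o(1))\frac{en}{4k}\Big)^k\ge\Big(\frac e2-o(1)\Big)^k.
\end{equation}
Both $\ln(4/e)$ and $\ln(e/2)$ exceed $0.3$, which proves \eqref{eq:gain}.

If $k=o(n)$, then the logarithm of the left side of \eqref{eq:ratio} and
$\ln\binom nk$ are both $(1+o(1))k\ln(n/k)$. The ratio is at most
$2\binom nk$ by \eqref{eq:gv-perm} and \eqref{eq:upper}. This proves
\eqref{eq:sharp}.
\end{IEEEproof}

\subsection{Numerical examples}
Let $d/n\to\delta$ with $0<\delta<1$. Theorem~\ref{thm:perm},
\eqref{eq:upper} and Stirling's formula give
$$
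\gamma(\delta)-o(1)\le\frac1n\ln\frac{M(n,d)}{\GV(S_n,d)}\le H(\delta)+o(1),
$$
where $H(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$ and
$$
\gamma(\delta)=\max\left\{\delta\ln\frac2e-(1-\delta)\ln(1-\delta),\
(1-\delta)\ln\frac{e}{4(1-\delta)}\right\}.
$$
Some values are listed below. The improvements in \cite{tai13,kim21}
correspond to the value $0$ on this scale.
\begin{center}
\begin{tabular}{c|cccccc}
$\delta$ & 0.1 & 0.3 & 0.5 & 0.7 & 0.9 & 0.99\\ \hline
$\gamma(\delta)$ & 0.064 & 0.158 & 0.193 & 0.245 & 0.192 & 0.042\\
$H(\delta)$ & 0.325 & 0.611 & 0.693 & 0.611 & 0.325 & 0.056
\end{tabular}
\end{center}
The ratio $\gamma(\delta)/H(\delta)$ tends to $1$ as $\delta\to1$.

\section{Constructions of permutation codes}
\label{sec:constructions}
The proof of Lemma~\ref{lem:embed} uses a random layout and discards half
of the codewords. In this section we give an explicit scheme that encodes
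every message and attains \eqref{eq:second}.

\begin{theorem}
\label{thm:explicit}
Fix $0<\delta<1$. Let $n$ be a sufficiently large power of $4$, and let
$d=\ceil{\delta n}$. There is a set of $(n/4)^{n-d-O(n^{0.9})}$ messages,
with an encoder and a decoder that can be constructed from $n$ and $d$ in
deterministic polynomial time, such that the following hold.
\begin{enumerate}
\item The encoder is randomized. It maps every message to a permutation in
$S_n$ in expected polynomial time.
\item The decoder is deterministic and runs in polynomial time. It recovers
the message from any output of the encoder that has suffered $e_1$ errors
and $e_2$ erasures, provided that $2e_1+e_2<d$.
\end{enumerate}
Any choice of one output for each message is a permutation code with
distance at least $d$. For $\delta>1-e/4$, its size exceeds $\GV(S_n,d)$ by
a factor exponential in $n$.
\end{theorem}

The construction has two levels. A first code divides the positions into
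blocks of size about $n^{0.45}$, and a second code selects cells inside the
blocks. A message is a coset of a small subcode at each level. The blocks
are short enough that a random member of the coset is uniformly distributed
on each block. We need an explicit layout for a block, and a decoder for
the two codes.

Let $Q$ be a power of $2$ and let $\Lambda=4Q$. Index the rows and columns
of a $\Lambda\times\Lambda$ array by the binary vectors of length
$\log_2\Lambda$, and let $\ip{x,y}$ be the inner product modulo $2$. A
nonzero row $x$ has $2Q$ cells $(x,y)$ with $\ip{x,y}=0$, and a nonzero
column $y$ has $2Q$ cells with $\ip{x,y}=1$. Split each of these sets, in
lexicographic order, into two slots of $Q$ cells. Label the cells of each
slot bijectively by $\ff_Q$. The zero row and the zero column have two
empty slots each. The $4\Lambda$ slots are disjoint. As before, a word
$\bfc\in\ff_Q^{4\Lambda}$ selects one cell in each nonempty slot, and so
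defines a bipartite graph $G(\bfc)$ on the rows and columns.

\begin{lemma}
\label{lem:hadamard}
If $\bfc$ is uniform in $\ff_Q^{4\Lambda}$, then
$\Ex\df(G(\bfc))=O(\Lambda^{2/3})$.
\end{lemma}
\begin{IEEEproof}
We apply Lemma~\ref{lem:matching} with $\Lambda$ in place of $n$, with
$t=\ceil{4\Lambda^{2/3}}$, and with $Z$ consisting of the zero row and the
zero column. Let $S$ and $T$ avoid $Z$ and have sizes $s$ and $u$, where
$s+u=\Lambda+t$. Put $\sigma=\sum_{x\in S,\,y\in T}(-1)^{\ip{x,y}}$. The
Hadamard matrix of order $\Lambda$ has norm $\sqrt\Lambda$, so
$|\sigma|\le\sqrt{su\Lambda}$. Since $t\le s,u\le\Lambda$, both
$|\sigma|/s$ and $|\sigma|/u$ are at most $\Lambda/\sqrt t\le t/8$.

The $2s$ slots of $S$ contain $(su+\sigma)/2$ cells of $S\times T$, and the
$2u$ slots of $T$ contain the other $(su-\sigma)/2$. The slots select
uniformly and independently. By the inequality of arithmetic and geometric
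means, the probability that no cell of $S\times T$ is selected is at most
\begin{align*}
\Big(1-\frac{su+\sigma}{4sQ}\Big)^{2s}\Big(1-\frac{su-\sigma}{4uQ}\Big)^{2u}
&=\Big(\frac{s-t-\sigma/s}{\Lambda}\Big)^{2s}
\Big(\frac{u-t+\sigma/u}{\Lambda}\Big)^{2u}\\
&\le e^{-7t/2}\Big(\frac s\Lambda\Big)^{2s}\Big(\frac u\Lambda\Big)^{2u}.
\end{align*}
Thus \eqref{eq:hyp} holds, and $\Ex\df(G(\bfc))\le2+t+\Lambda^2e^{-t}$.
\end{IEEEproof}
\vspace{1mm}

The next lemma is the basic decoding algorithm for algebraic geometry codes
\cite{sko90}. We include the proof because our decoder may receive several
guesses for one coordinate.

\begin{lemma}
\label{lem:decode}
Let $P_1,\dots,P_N$ be distinct rational points, other than $P_\infty$, on
a curve of genus $g$, and let $f\in\cL(m)$. Suppose that we are given an
integer $b$ and a list of \emph{guesses} $(i,v)$. Assume that at most $b$
guesses have $v\ne f(P_i)$, and that the guesses with $v=f(P_i)$ involve
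more than $m+b+g$ different indices $i$. Then $f$ can be found by linear
algebra from the values at the $P_i$ of bases of $\cL(b+g)$, $\cL(m)$ and
$\cL(m+b+g)$.
\end{lemma}
\begin{IEEEproof}
Find a nonzero pair $(E,F)\in\cL(b+g)\times\cL(m+b+g)$ with
$F(P_i)=vE(P_i)$ for every guess $(i,v)$. Such a pair exists: since
$\dim\cL(b+g)>b$, some nonzero $E$ vanishes at the points of all wrong
guesses, and we may take $F=Ef$. For any such pair, $F-Ef\in\cL(m+b+g)$ has
more than $m+b+g$ zeros. Hence $F=Ef$ and $E\ne0$. As $E$ has at most $b+g$
zeros, we obtain $f(P_i)=F(P_i)/E(P_i)$ at more than $m$ points, and these
values determine $f$.
\end{IEEEproof}

\subsection{Construction from Hermitian towers}
We use the following curves \cite{she93,gur12}. For a prime power $p$ and a
fixed $\nu\ge2$, the equations
$$
x_{i+1}^p+x_{i+1}=x_i^{p+1},\qquad 1\le i<\nu,
$$
define a curve over $\ff_{p^2}$ of genus $O(p^\nu)$. It has $p^{\nu+1}$
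affine rational points and one rational point $P_\infty$ at infinity. A
basis of $\cL(m)$ consists of the monomials $x_1^{j_1}\cdots x_\nu^{j_\nu}$
with $j_2,\dots,j_\nu<p$ and $\sum_ij_ip^{\nu-i}(p+1)^{i-1}\le m$. In
particular, the points and the bases needed below can be listed in
polynomial time.

\begin{IEEEproof}[Proof of Theorem \ref{thm:explicit}]
Write $n=4^h$, and put $Q=4^{\floor{0.45h}}$, $\Lambda=4Q$ and
$B=n/\Lambda$. Then $BQ=n/4$, and both $B$ and $Q$ are squares of powers of
$2$. For the first level we take the curve with $\nu=3$ over $\ff_B$. It
has $B^2\ge n$ affine points and genus $g_1=O(n^{0.825})$. For the second
level we take the curve with $\nu=4$ over $\ff_Q$. It has $Q^{5/2}\ge4n$
affine points and genus $g_2=O(n^{0.9})$. Denote their function spaces by
$\cL_1$ and $\cL_2$. Assign distinct affine points of the first curve to
the $n$ positions. Assign distinct affine points of the second curve to the
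$4n$ pairs $(v,i)$, where $v\in\ff_B$ and $i$ is a slot of the
$\Lambda\times\Lambda$ array. Fix a partition of the $n$ symbols into
blocks $Y_v$, $v\in\ff_B$, of size $\Lambda$. Put
$$
D=\ceil{n^{0.9}},\qquad g=\max\{g_1,g_2\},\qquad m=n-d-2D-g.
$$

\emph{Messages.} A message is a pair consisting of a coset of
$\cL_1(2g_1+1)$ in $\cL_1(m)$ and a coset of $\cL_2(2g_2-1+4\Lambda)$ in
$\cL_2(m)$. The number of messages is
$$
B^{m-2g_1-1}\,Q^{m-2g_2+1-4\Lambda}=(n/4)^{n-d-O(n^{0.9})}.
$$

\emph{Encoding.} Choose $f_1$ and $f_2$ uniformly from the two cosets.
Sort the positions into $B$ classes according to the value of $f_1$. Move
the surplus positions of the classes larger than $\Lambda$ to the classes
smaller than $\Lambda$, by a fixed deterministic rule. This gives a
partition into blocks $X_v$, $v\in\ff_B$, of size $\Lambda$, which depends
only on $f_1$. The values of $f_1$ are uniform and pairwise independent, so
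the size of each class has mean $\Lambda$ and variance at most $\Lambda$.
The expected number of moved positions is therefore at most
$B\sqrt\Lambda=O(n^{0.775})$.

Identify $X_v\times Y_v$ with the $\Lambda\times\Lambda$ array, taking both
sets in increasing order. The values of $f_2$ at the $4\Lambda$ points
$(v,i)$ select cells in this array. Compute a maximum matching among the
selected cells. For each $v$ these values form a uniform word of
$\ff_Q^{4\Lambda}$. By Lemma~\ref{lem:hadamard}, the expected total number
of unmatched positions is $O(B\Lambda^{2/3})=O(n^{0.85})$.

If more than $D$ positions are moved or unmatched, choose $f_1$ and $f_2$
again. By Markov's inequality, this happens with probability $o(1)$,
uniformly in the message. Otherwise, extend each matching to a bijection
$X_v\to Y_v$, and output the resulting permutation.

\emph{Decoding.} Let $\bfw$ be the received word, and put
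$e_0=\floor{(d-1-e_2)/2}\ge e_1$ and $b=e_0+D$. Call a position \emph{good}
if it is not moved, unmatched, erased or in error. At most $b$ unerased
positions are not good. The number of good positions is at least
$$
n-e_2-e_0-D\ge n-d+1+e_0-D>m+b+g.
$$
For each unerased position $x$, guess that the value of $f_1$ at $x$ is the
element $v$ with $w_x\in Y_v$. This guess is correct at every good
position, so Lemma~\ref{lem:decode} recovers $f_1$, and with it the blocks
$X_v$.

Next consider each unerased position $x\in X_v$ such that $w_x\in Y_v$ and
the cell $(x,w_x)$ lies in a slot $i$. Guess that the value of $f_2$ at
$(v,i)$ is the label of this cell. Every good position yields a correct
guess. Different good positions yield different pairs $(v,i)$, because a
slot selects only one cell. Hence Lemma~\ref{lem:decode} recovers $f_2$,
and therefore the message.

Since any $d-1$ erasures are corrected, outputs for different messages are
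at distance at least $d$. By \eqref{eq:gv-perm} and Stirling's formula, the
number of messages divided by $\GV(S_n,d)$ is
$$
\left(\frac{e}{4(1-\delta)}+o(1)\right)^{(1-\delta)n},
$$
which grows exponentially for $\delta>1-e/4$.
\end{IEEEproof}

\subsection{Discussion}
The range $\min\{d,k\}\gg\sqrt n\ln n$ in Theorem~\ref{thm:perm} comes from
using codes whose length is a constant factor larger than their alphabet. By
the Hasse--Weil bound, the underlying curves must then have genus of order
at least $\sqrt n$. Our results are asymptotic, and we do not claim
improvements to the tables for short lengths.

For $\delta\le1-e/4$, our improvement of the GV bound rests on
Lemma~\ref{lem:merge}, which is not constructive. It would be useful to
have an efficient encoder in this range, and to make the encoder of
Theorem~\ref{thm:explicit} deterministic.

\section{Conclusion}
We have shown that the GV bound is not tight on the exponential scale at
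any relative distance $0<\delta<1$, either for permutation codes or for
bounded symbol weight codes over large alphabets. We determined
$M(n,n-k+1)^{1/k}$ within a factor $4+o(1)$ for $k\gg\sqrt n\ln n$, and we
constructed efficiently decodable permutation codes above the GV bound. The
exact exponent of $M(n,d)/\GV(S_n,d)$, which lies between $\gamma(\delta)$
and $H(\delta)$, is still unknown. In particular, we do not know whether it
has order $\delta$ or $\delta\ln(1/\delta)$, or lies between the two, as
$\delta\to0$.

\end{document}
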